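\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\SS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\OPT{\mathrm{opt}}
\def\eps{\varepsilon}
\def\Ph{P_{\mathrm{hi}}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\title{A 26-Approximation for Capacitated-Cable Facility Location with Hard Facility Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated-cable facility location with hard facility capacities (H-CCFL), we open facilities of limited capacity and connect clients to them by cables of one type, minimizing the sum of the opening and cable costs. For split demands on general metrics, Zhao and Xiao recently obtained the first constant approximation ratio, $2^{33}$. We give a polynomial-time $26$-approximation. It violates no capacity and allows demands and capacities to be encoded in binary. When all opening costs are zero, the ratio is $24$. As applications, we obtain ratio $78$ for the airport and railway problem and ratio $144$ for multiple-depot split delivery vehicle routing with limited fleets.
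\end{abstract}

\section{Introduction}\label{sec:intro}
In many distribution and communication networks, transport capacity is bought in fixed units, such as trucks or cables, and each facility can handle only a limited load. A planner then wants clients to share transport units, but must also spread them over enough facilities. The choice of facilities and the design of the network therefore have to be made together.

The capacitated-cable facility location with hard facility capacities (H-CCFL) models this task. An instance consists of a complete graph $G=(V,E)$ with metric edge costs $c$, an integer demand $d_v\ge0$ at each node, a set $U\subseteq V$ of facilities, and a cable capacity $Q\in\mathbb N^+$. Facility $r$ has integer capacity $b_r$ and opening cost $\phi_r\ge0$. A solution opens a set $P\subseteq U$ and places $k_e\in\mathbb Z_{\ge0}$ cables on each edge $e$. It must route all demand so that each $r\in P$ serves at most $b_r$ units and each edge carries at most $Qk_e$ units. Demands may be split among paths and facilities. The cost to be minimized is $\sum_{r\in P}\phi_r+\sum_{e}c_ek_e$.

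\citet{RS06} introduced the version without facility capacities. For unit demands, their ratio is the sum of the ratios for uncapacitated facility location and Steiner tree. \citet{CC09} gave a $19.84$-approximation for soft capacities, where a facility may be opened many times, and asked about hard capacities. \citet{ZXa} answered this question with a $2^{33}$-approximation for the H-CCFL, without trying to optimize the constant. They also reduced three problems to it: the airport and railway problem (ARP), the multiple-depot split delivery vehicle routing problem (MDSDVRP), and the capacitated location routing with hard facility capacities (H-CLR). We are not aware of a better ratio for the H-CCFL.

\subsection{Our Results}
We give a polynomial-time $26$-approximation for the H-CCFL, and a $24$-approximation when all opening costs are zero (Theorem~\ref{thm:main}). The ratios for the three applications improve accordingly (Theorem~\ref{thm:app}).

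\begin{center}
\begin{tabular}{lcc}
\hline
Problem & \citet{ZXa} & This paper\\\hline
H-CCFL & $2^{33}$ & $26$\\
ARP & $3\cdot2^{33}$ & $78$\\
MDSDVRP & $6\cdot2^{33}$ & $144$\\
H-CLR with $b_r\ge Q$ & $20\cdot2^{33}$ & $520$\\\hline
\end{tabular}
\end{center}

The algorithm of \citet{ZXa} routes demand region by region. If each local solution costs at most $\alpha$ times the local optimum plus $\beta$ times the cost of a given tree, its ratio is $4[\alpha+4\beta(1+\alpha)]$. This is $36$ even for $\alpha=\beta=1$. We keep their use of the ellipsoid method, but compute the routing by a local search on the whole instance. There are three main ingredients.

\begin{enumerate}
\item We buy one forest whose components have enough capacity for their own demand and, at the same time, are enclosed by small cuts. A new pruning rule provides both properties within the usual primal--dual bound.
\item We move supply along this forest so that almost all of it comes in whole units of size $\frac Q6$. Further units are assembled from the remainders by small trees. The small cuts allow us to charge, at a low rate, for remainders that both we and an optimal solution want to use.
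\item We extend the multi-exchange local search of \citet{ZCY05} so that a facility can be replaced by many assembled units at once.
\end{enumerate}

We do not determine the best possible ratio. The H-CCFL contains the two problems discussed next, whose published ratios are $8+\eps$ and $5+\eps$. By analogy with \citet{RS06}, their sum $13+\eps$ is a natural target, and we do not reach it.

\subsection{Related Work}
\paragraph{Generalized point-to-point connection.}
Suppose opening costs are zero and $Q$ is at least the total demand. The task is then to find a cheapest forest in which each component has at least as much capacity as demand. \citet{ZXb} gave an $(8+\eps)$-approximation for this problem by combining small cuts, quota trees, and the ellipsoid method. The quota-tree step in Section~\ref{sec:forest} and inequality~\eqref{eq:quota} are theirs.

\paragraph{Capacitated facility location.}
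The case $Q=1$ is capacitated facility location. Local search gives ratios $9+\eps$ \citep{PTW01}, $3+2\sqrt2+\eps$ \citep{ZCY05}, and $5+\eps$ \citep{BGG12}. Our test exchanges in Section~\ref{app:exchange} follow the first two of these papers. We also borrow from uncapacitated facility location the idea of scaling up the opening costs and then lowering the scale gradually \citep{CG05,MYZ06}.

\paragraph{Cables, trees, and tours.}
Gathering demand into equal units along a tree is a standard step in buy-at-bulk network design \citep{GKPR07}. Cutting a tour into segments of equal load goes back to \citet{HR85}. For several cable types and uncapacitated facilities, \citet{ZXc} obtained a randomized $174$-approximation. For the ARP, \citet{JN26} gave bicriteria approximations on general metrics, a ratio below $3$ on tree metrics, and a proof of APX-hardness.

\section{Preliminaries}\label{sec:prelim}
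Let $n=|V|$. We assume $U=V$ by giving the other nodes capacity and opening cost zero. We multiply $d$, $b$, and $Q$ by a common factor so that
\[
Q=6.
\]
Demands and capacities are rational from now on. We assume that the instance is feasible and that its optimum $\OPT$ is positive, since the remaining cases are decided by maximum flow.

We write $[\,\cdot\,]$ for an indicator, $(t)_+$ for $\max\{t,0\}$, and $w(X)$ for the sum of a vector $w$ over a set $X$. Let $\partial W$ be the set of edges with exactly one endpoint in $W$; these edges \emph{cross} $W$. For an edge vector $x$, let $c(x)=\sum_ec_ex_e$. We fix
\[
\delta=\frac3{10},\qquad \mu=\frac1{1-\delta}=\frac{10}7,
\]
and a sufficiently small constant $\eps>0$ with $\frac1\eps\in\mathbb N$. Constants hidden in cost bounds by $\O(\cdot)$ are absolute.

We send flow from facilities to clients. A flow $f$ gives a signed value to each edge with respect to a fixed orientation, and $\divg f(v)$ is the net outflow at $v$. Every solution gives a pair $(P,f)$ with
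\begin{equation}\label{eq:feasible}
\divg f(v)\le b_v[v\in P]-d_v\qquad(v\in V).
\end{equation}
Conversely, given such a pair, decompose $f$ into paths and cycles and remove the path flow that a node receives beyond its demand. This gives a solution of cost at most $\phi(P)+\sum_ec_e\lceil|f_e|/6\rceil$. Once the cables are fixed, a maximum flow makes the routing integral in the original units. In every flow decomposition below, the paths and cycles use each edge in the direction of the decomposed flow.

We use two known algorithms for finding trees.

\begin{lemma}\label{lem:trees}
For fixed $\eps>0$, the following can be done in polynomial time.
\begin{enumerate}
\item[(a)] \citep{FSS25} Given a graph with nonnegative edge costs, a root, and nonnegative node prizes and a quota in binary, find a $(2+\eps)$-approximation to the cheapest tree that contains the root and has prize at least the quota.
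\item[(b)] (\citealp{CGRT03}; see also \citealp{BCK07}) Given a metric, points $s,t$, and an integer $k$, find a tree on at least $k$ points that contains $s$ and $t$ and costs at most $1+\eps$ times the shortest $s$--$t$ path on at least $k$ points.
\end{enumerate}
\end{lemma}

Fix a budget $B>0$. Throughout, $(P^*,f^*)$ is an arbitrary solution of cost at most $B$, and $F^*$ is the support of $f^*$. Let $x^*$ and $y^*$ be the indicator vectors of $F^*$ and $P^*$, and let $\mathcal P_B$ be the convex hull of all such pairs $(x^*,y^*)$. As $\mathcal P_B$ is a $0/1$ polytope, the ellipsoid method \citep{GLS93} gives the following; see \citet[Lemma~2]{ZXa}.

\begin{lemma}\label{lem:ellipsoid}
Suppose a polynomial-time procedure, given a rational point $(x,y)$, either outputs an acceptable solution or returns an inequality of polynomial size that is valid for $\mathcal P_B$ and violated by $(x,y)$. Then in polynomial time we can find an acceptable solution or conclude that $\mathcal P_B$ is empty.
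\end{lemma}

Sections~\ref{sec:forest} and~\ref{sec:local} describe this procedure for one \emph{candidate} $(x,y)$. Let $\Ph=\{r:y_r\ge\delta\}$, and define
\[
C^*=B-\sum_r\phi_ry^*_r,\qquad \Phi^*=\sum_{r\notin\Ph}\phi_ry^*_r.
\]
The cable cost of $(P^*,f^*)$ is at most $C^*$, so
\begin{equation}\label{eq:lower}
c(x^*)\le C^*,\qquad \sum_ec_e|f^*_e|\le6C^*.
\end{equation}
The numbers $C^*$ and $\Phi^*$, as well as $p_a^*$, $\chi^*(S)$, $\Lambda^*$, $\Phi_P^*$, and $\Xi_r^*$ defined later, are affine functions of $(x^*,y^*)$ with coefficients known to the algorithm. The same symbols without a star denote their values at $(x,y)$. To \emph{test} a valid inequality means to evaluate it at $(x,y)$ and return it if it fails.

We first test $0\le x,y\le1$ and $c(x)\le C$. After these tests, $C,\Phi\ge0$ and
\begin{equation}\label{eq:high}
\phi(\Ph)\le\frac{B-C-\Phi}{\delta}.
\end{equation}

\section{A Base Forest via Small Cuts}\label{sec:forest}
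We first buy a forest that can serve all demand if cable capacities are ignored. Properties (a) and (c) below are what the method of \citet{ZXb} provides. The new point is that (b) can be added at no extra cost.

\begin{lemma}[Base forest]\label{lem:forest}
A polynomial-time algorithm either separates $(x,y)$ from $\mathcal P_B$, or finds a spanning forest $H$, a facility set $P_0\supseteq\Ph$, and a node set $D_K$ with $x(\partial D_K)<\delta$ for each component $K$ of $H$, such that:
\begin{enumerate}
\item[(a)] $b(P_0\cap K)\ge d(K)$ for every component $K$;
\item[(b)] for every $F'\subseteq E$, each component of $H\cup F'$ contains at most one $K$ with $F'\cap\partial D_K=\emptyset$;
\item[(c)] $1.68\,c(H)+\phi(P_0\setminus\Ph)\le16C+\frac{20}7\Phi+\O(\eps)B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We grow a forest, add quota trees, and only then decide which edges of the grown forest to keep.

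\paragraph{Growth.}
We run the growth phase of \citet{GW95} with the activity rule of \citet[Lemma~3]{ZXa}. Start from singletons, and call a component $W$ active if $x(\partial W)\ge\delta$. Raise a variable $\pi_W$ at unit rate for each active component. When an edge $e$ leaving an active component satisfies $\sum_{W:e\in\partial W}\pi_W=c_e$, add it and merge its two components. Stop when no component is active, and let $F$ be the resulting forest. Since $\sum_{W:e\in\partial W}\pi_W\le c_e$ for all edges,
\begin{equation}\label{eq:dual}
\delta\sum_W\pi_W\le\sum_W\pi_Wx(\partial W)\le c(x)\le C.
\end{equation}
The components that appear during the process form a laminar family, and each is connected in $F$. Let $\D$ consist of the inactive ones. For $D\in\D$, let $N(D)$ be the set of nodes of $D$ lying in no smaller member of $\D$. Every merge involves an active component. By induction, each active component therefore has a node that has never been in an inactive one. It follows that the sets $N(D)$ are nonempty, and they partition $V$.

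\paragraph{Quota trees.}
For each $r\notin\Ph$, attach a leaf $r'$ to $r$ with edge cost $\phi_r$ and charge $b_r$. Give each original node $v$ the charge $b_v[v\in\Ph]-d_v$. In this step only, an original edge $e$ costs $1.68c_e$. Let $D^+$ be $D$ together with its leaves.

We maintain a partition into \emph{classes}, initially the sets $N(D)$ and the single leaves. We process $\D$ with subsets before supersets, and ensure that all classes in $D^+$ have nonnegative charge once $D$ is processed. When we reach $D$, the set $D^+$ is a union of classes, and only the class $N(D)$ can have negative charge. If it does not, set $\gamma_D=0$ and continue. If $D^+$ has negative charge, then $x^*(\partial D)\ge1$ is valid and fails at $x$, so we return it.

In the remaining case, take the graph induced by $D^+$ and contract every class. Apply Lemma~\ref{lem:trees}(a) with root $N(D)$, the charges of the other classes as prizes, and the deficit of $N(D)$ as quota. Buy the returned tree, let $\gamma_D$ be its cost, and merge its classes. We call the original edges bought in this way \emph{quota edges}. Let $P_0$ consist of $\Ph$ and all $r$ whose leaf edge is bought.

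We claim that
\begin{equation}\label{eq:quota}
\sum_{D\in\D}\gamma_D\bigl(1-x^*(\partial D)\bigr)\le(2+\eps)(1.68C^*+\Phi^*).
\end{equation}
Let $F^+$ be $F^*$ together with the leaf edges of $P^*\setminus\Ph$. Every component of $F^+$ has nonnegative charge. Call $D$ \emph{closed} if $x^*(\partial D)=0$; only closed sets contribute positively to \eqref{eq:quota}. For a closed $D$, let $D_1,\dots,D_j$ be its maximal closed proper subsets in $\D$, and let $X_D=D^+\setminus\bigcup_iD_i^+$. The sets $X_D$ are disjoint, and each is a union of components of $F^+$.

When $D$ is processed, let $Y$ be the union of the classes reachable from $N(D)$ by edges of $F^+$ inside $X_D$. Then $Y\cap X_D$ is a union of components of $F^+$. Each $Y\cap D_i^+$ is a union of classes as they were just after $D_i$ was processed. Hence $Y$ has nonnegative charge, and $\gamma_D$ is at most $2+\eps$ times the cost of $F^+$ inside $X_D$. Summing gives \eqref{eq:quota}. We test this inequality. If it holds at $(x,y)$, then $x(\partial D)<\delta$ implies
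\begin{equation}\label{eq:quotacost}
\sum_D\gamma_D\le(2+\eps)\mu(1.68C+\Phi).
\end{equation}

\paragraph{Pruning.}
We now process $\D$ with supersets before subsets and select \emph{skeleton edges} from $F$. If a skeleton edge selected earlier crosses $D$, let $v_D$ be its endpoint in $D$. Otherwise, if a quota edge crosses $D$, let $v_D$ be its endpoint in $D$. Otherwise, $v_D$ is undefined. Select the minimal subtree $\T_D$ of $F$ containing $N(D)$ and, when it is defined, $v_D$. This tree lies inside $D$.

Let $H$ be a spanning forest of the graph formed by the skeleton and quota edges. Each $N(D)$ is connected in $H$, and by induction so are the original nodes of each class. A component of $H$, with its bought leaves, is thus a union of classes. This proves (a).

\paragraph{The sets $D_K$.}
Let $D_K$ be a maximal member of $\D$ with $N(D_K)\subseteq K$. Suppose that a skeleton or quota edge crosses $D_K$. Such an edge was bought for a strict superset of $D_K$, so $v_{D_K}$ is defined. The edge defining $v_{D_K}$ was also bought for some $D'\supsetneq D_K$, and it is connected to $N(D')$ in $H$. Then $N(D')\subseteq K$, contrary to maximality. So no edge of $H$ crosses $D_K$.

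Suppose that $K\ne K'$ lie in one component of $H\cup F'$ and that $F'$ crosses neither $D_K$ nor $D_{K'}$. This component is contained in both sets. The two sets are distinct, so we may assume $D_{K'}\subsetneq D_K$. But the component contains $N(D_K)$, which is disjoint from $D_{K'}$. This contradiction proves (b).

\paragraph{Cost of the skeleton.}
Fix a moment of the growth and contract the components present at that moment. The skeleton edges between them form a forest. We show that each of its trees has at most one inactive leaf.

Let $W$ be an inactive leaf, and let its edge $e$ belong to $\T_D$. By laminarity, $D\supsetneq W$, so $D$ is a union of present components and $N(D)\cap W=\emptyset$. Since $e$ is the only edge of $\T_D$ crossing $W$, minimality of $\T_D$ gives $v_D\in W$. If $v_D$ had been defined by a skeleton edge, that edge would be a second skeleton edge crossing $W$. Hence no skeleton edge crossed $D$ when $D$ was processed. None is added later, because later sets are contained in $D$ or disjoint from it. Thus the tree containing $W$ lies inside $D$, and it contains $N(D)$. As in the proof of (b), at most one member of $\D$ has both properties. So the tree determines $D$, and $v_D$ determines $W$.

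A tree on $t\ge2$ nodes has degree sum $2t-2$, and all but at most one of its inactive nodes have degree at least two. The active components therefore have average degree at most two. Every edge of $F$ satisfies $c_e=\sum_{W:e\in\partial W}\pi_W$, so integrating over time bounds the skeleton cost by $2\sum_W\pi_W$. By \eqref{eq:dual}, this is at most $\frac{20}3C$. Now (c) follows from \eqref{eq:quotacost} and $1.68(\frac{20}3+\frac{20}7)=16$.
\end{proof}

\section{Cable Construction by Local Search}\label{sec:local}
We fix the output of Lemma~\ref{lem:forest} and set $\tau=c(H)$. We open $P_0$ and place one cable on each edge of $H$.

\paragraph{Overview of the algorithm.}
Serving all demand along $H$ may require too many additional cables. We therefore reformulate the routing as an integral flow problem in which further units of supply can be assembled by trees (Section~\ref{sec:pieces}), and translate $(P^*,f^*)$ into this model (Section~\ref{sec:compare}). A local search with two kinds of moves then bounds the cable and opening costs (Section~\ref{sec:moves}). Finally, we run the search with decreasing weights on the opening costs (Section~\ref{sec:cost}).

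\subsection{Integral Supplies and Pieces}\label{sec:pieces}
Let $\sigma_v=b_v[v\in P_0]-d_v$. Root each component $K$ of $H$ at a node $\rho_K$, orient its edges toward the root, and let $s_K=\sigma(K)-\lfloor\sigma(K)\rfloor$. For $e\in H$, let $h_e\in[0,1)$ be the fractional part of the sum of $\sigma$ over the subtree below $e$. Set $h_e=0$ outside $H$. Then
\[
m_v=\sigma_v-\divg h(v)-s_K[v=\rho_K]\qquad(v\in K)
\]
is an integer, and $m(K)=\lfloor\sigma(K)\rfloor\ge0$ by Lemma~\ref{lem:forest}(a). Hence we can compute an integral flow $z^0$ supported on $H$ with $\divg z^0\le m$.

For each $r\notin P_0$, let $u_r=\lfloor b_r\rfloor$ and attach a leaf $r'$ to $r$. The roots and these leaves are the \emph{sites}; there are at most $2n$ of them. Site $\rho_K$ holds $s_K$ units of \emph{material}, and site $r'$ holds $b_r-u_r$ units. Each site thus holds less than one unit, which we regard as a divisible interval. The \emph{location} $\bar a$ of a site $a$ is $\rho_K$ if $a=\rho_K$, and $r$ if $a=r'$.

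Define lengths $\ell_e=\frac{c_e}5$ for $e\in H$, $\ell_e=c_e$ for $e\in E\setminus H$, and $\ell_{rr'}=\phi_r$. Let $\ell(v,w)$ be the resulting shortest-path distance.

\begin{definition}\label{def:state}
A \emph{piece} $S$ is a tree in the extended graph together with exactly one unit of material from its sites. Its length is $\ell(S)$. A \emph{state} consists of a set $P\subseteq V\setminus P_0$, a set $\SS$ of pieces with disjoint material, an \emph{outlet} for each piece among the original nodes of its tree, and an integral flow $z$ on $G$ with
\begin{equation}\label{eq:state}
\divg z(v)\le m_v+u_v[v\in P]+o_v\qquad(v\in V),
\end{equation}
where $o_v$ is the number of pieces with outlet $v$.
\end{definition}

A piece has at least two sites, so its tree contains the location of each of its sites. The triple $(\emptyset,\emptyset,z^0)$ is a state. For a state, let $\ell(\SS)=\sum_{S\in\SS}\ell(S)$ and
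\[
T(z)=\sum_{e\in E\setminus H}\ell_e|z_e|+\sum_{e\in H}\ell_e\dist(z_e,[-2,1]),\qquad
R=T(z)+\ell(\SS),\qquad Z=T(z)+\mu\ell(\SS).
\]
The next lemma shows that $R$ bounds the true cost. The search will use $Z$, which satisfies $R\le Z\le\mu R$.

\begin{lemma}\label{lem:convert}
A state can be converted in polynomial time into a solution of cost at most $\tau+\phi(P_0)+\phi(P)+R$.
\end{lemma}
\begin{proof}
For each piece, send its material from the locations of its sites to its outlet along its tree. Let $f$ be the sum of these flows and $h+z$. Open $P_0$, $P$, and each $r$ whose leaf lies in a piece; the leaf edges pay for the last group. Then \eqref{eq:state} implies \eqref{eq:feasible}.

Let $j_e$ be the number of pieces containing $e$. An edge $e\notin H$ carries at most $|z_e|+j_e$ units and needs at most that many cables. An edge $e\in H$ carries at most $2+N$ units, where $N=\dist(z_e,[-2,1])+j_e$ is an integer. One cable suffices if $N\le4$. If $N\ge5$, then $\lceil\frac{2+N}6\rceil\le\frac{N+7}6\le1+\frac N5$. Summing over the edges proves the bound.
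\end{proof}

\begin{lemma}[Finding a piece]\label{lem:oracle}
Given a site $a$ and a set $A$ of material, a polynomial-time algorithm either fails or returns a piece $S(a,A)$ that contains the node $a$ and uses only material of $A$. If some walk of length $t$ starts at $a$ and visits sites holding at least $1+\eps$ units of $A$, then it succeeds and $\ell(S(a,A))\le(1+\eps)t$.
\end{lemma}
\begin{proof}
Replace a site holding $w$ units of $A$ by $\lfloor2nw/\eps\rfloor$ coincident points, each representing $\frac\eps{2n}$ units. The rounding loses at most $\eps$ units in total, so the walk visits at least $2n/\eps$ points. Add a point $s$ at $a$, and apply Lemma~\ref{lem:trees}(b) with $k=2n/\eps+1$ and every possible second endpoint. Expand the cheapest tree into shortest paths, take a spanning tree, and keep the material of exactly $2n/\eps$ points.
\end{proof}

\subsection{Comparison Flows}\label{sec:compare}
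For a site $a$, let $p_a^*=x^*(\partial D_K)$ if $a=\rho_K$, and $p_a^*=y_r^*$ if $a=r'$. Material is \emph{marked} if its site has $p_a^*\ge1$. If a piece $S$ takes $w_a$ units from each site $a$, let $\chi^*(S)=\sum_aw_ap_a^*$. Then $S$ contains at most $\chi^*(S)$ units of marked material. At the candidate, every $p_a$ is less than $\delta$, so
\begin{equation}\label{eq:chi}
\chi(S)\le\delta\qquad\text{for every piece }S.
\end{equation}
Let $\Gamma$ range over the components of the graph formed by $H$, $F^*$, and the leaf edges of $P^*\setminus P_0$. These components contain all marked material, and
\[
\sum_\Gamma\ell(\Gamma)\le\Lambda^*:=\frac\tau5+C^*+\Phi^*.
\]
The following lemma removes from $f^*$ any use of unmarked material. It also allows us to discard some marked material.

\begin{lemma}\label{lem:compare}
Discard any $\omega_\Gamma$ units of marked material in each $\Gamma$, and let $M_v$ be the amount of the remaining marked material with location $v$. There is a fractional flow $z'$ with
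\begin{equation}\label{eq:compare}
\divg z'(v)\le m_v+u_v[v\in P^*\setminus P_0]+M_v\qquad(v\in V)
\end{equation}
such that
\[
T(z')\le6C^*+\sum_\Gamma\omega_\Gamma\ell(\Gamma),\qquad
\sum_{e\in E}\ell_e|z'_e+h_e|\le6C^*+\frac\tau5+\sum_\Gamma\omega_\Gamma\ell(\Gamma).
\]
\end{lemma}
\begin{proof}
Let $\hat z=f^*-h$, and let $\xi_v\ge0$ be the amount by which $\hat z$ violates \eqref{eq:compare} at $v$. By \eqref{eq:feasible}, the violations vanish if we add to the right side the discarded material and the material at the roots with $x^*(\partial D_K)=0$. By Lemma~\ref{lem:forest}(b), each $\Gamma$ has at most one such root. Hence $\xi(\Gamma)\le1+\omega_\Gamma$.

The flow $z^0$ satisfies \eqref{eq:compare}, so $\divg(z^0-\hat z)(v)\le-\xi_v$ whenever $\xi_v>0$. Decompose $z^0-\hat z$ into cycles and paths from nodes of positive divergence to nodes of negative divergence. Let $w$ consist of path flow that delivers exactly $\xi_v$ units to each $v$, and put $z'=\hat z+w$. This removes all violations. It creates none, since $\divg z'\le\divg z^0$ at the start of any path.

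For $e\notin H$, the value $z'_e$ lies between $\hat z_e=f_e^*$ and $z_e^0=0$. Each path stays in one component $\Gamma$. For $e\in H\cap\Gamma$, we therefore have $|z'_e+h_e|=|f_e^*+w_e|\le|f_e^*|+1+\omega_\Gamma$. As $0\le h_e<1$, this gives $\dist(z'_e,[-2,1])\le|f_e^*|+\omega_\Gamma$. Both bounds now follow from \eqref{eq:lower}.
\end{proof}

We will group material of a component $\Gamma$ by means of a \emph{circular layout}. Double a spanning tree of $\Gamma$ to obtain a closed walk of length at most $2\ell(\Gamma)$. Place the material on a circle, site by site, in the order of first visits. A half-open arc of the circle determines a subwalk that starts at the site of its first point and visits all of its sites. We call the length of this subwalk the \emph{travel} of the arc. Each step of the closed walk corresponds to one point of the circle, and it counts toward the travel of an arc only if that point is interior to the arc.

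\subsection{Additions and Exchanges}\label{sec:moves}
For a weight $\lambda>0$, the \emph{potential} of a state is $\Psi=\lambda\phi(P)+Z$. Let $A$ be the material not used by $\SS$.

\paragraph{Additions.}
An \emph{addition} inserts one facility into $P$, or one piece $S(a,A)$ into $\SS$, or nothing. It then chooses the flow, the outlets, and the pieces to keep so as to minimize $Z$.

This choice is a minimum-cost flow problem. Node $v$ has supply $m_v$, an auxiliary node $\star$ has supply $-m(V)$, and the edges of $G$ have the convex costs in $T$. Each $v\in V$ has a free uncapacitated arc to $\star$. Each $r\in P$ has a free arc of capacity $u_r$ from $\star$. Each piece $S$ is a node with an arc of capacity one and cost $\mu\ell(S)$ from $\star$, and with free arcs to the original nodes of its tree. All supplies, capacities, and cost breakpoints are integers, so some optimal flow is integral.

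\paragraph{Exchanges.}
Define the \emph{load} $q_v=(\divg z(v)-m_v-o_v)_+$, which is zero outside $P$, and the \emph{spare supply} $\eta_v=(m_v+o_v-\divg z(v))_+$. Each $t\notin P_0$ is a \emph{paid supplier} of capacity $u_t-q_t$. Each $v\in V$ is a \emph{free supplier} of capacity $\eta_v$.

For each $r\in P$ separately, we also build a list of pieces $S_{r,1},S_{r,2},\dots$. Let $A_i$ be $A$ minus the material of the first $i-1$ pieces in this list, and let
\[
\kappa_{r,i}=\min_a\bigl\{\ell(r,\bar a)+\mu\ell(S(a,A_i))\bigr\}.
\]
The piece $S_{r,i}$ attains this minimum and has outlet $\bar a$. If Lemma~\ref{lem:oracle} fails at every site, the list ends, and $\kappa_{r,i}$ and all later values are $\infty$. A list has fewer than $2n$ pieces.

An \emph{exchange} closes a set $X\subseteq P$ and at most one further facility $r\in P\setminus X$, called \emph{special}. One paid supplier sends $q_s$ units to every $s\in X$. The special facility receives $q_r$ units from any suppliers and from the first $j\ge0$ pieces of its list. All amounts are integers, respect the supplier capacities, and are added to $z$ along shortest paths. After removing the closed facilities from $P$, we insert the paid suppliers that were used, and we insert the $j$ pieces into $\SS$. The result is a state. The change in $\Psi$ is at most the \emph{estimate}
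\[
\lambda\phi(\text{paid suppliers used})-\lambda\phi(\text{closed facilities})
+(\text{$\ell$-cost of the shipments from suppliers})+\sum_{i\le j}\kappa_{r,i}.
\]

Let $\zeta=\eps(B+\Psi)/n$. A state is \emph{stable} for $\lambda$ if no addition lowers $\Psi$ by more than $\zeta$ and no exchange has estimate less than $-\zeta$.

\begin{lemma}\label{lem:search}
Given $\lambda$ and a state, we can find in polynomial time a stable state of no larger potential.
\end{lemma}
\begin{proof}
See Section~\ref{app:search}.
\end{proof}

The next two lemmas give the inequalities that we test at a stable state. Let $\Phi_P^*=\sum_{r\in P}\phi_ry_r^*$.

\begin{lemma}[Cable cost]\label{lem:add}
Every stable state satisfies
\begin{equation}\label{eq:add}
Z\le6C^*+2\mu(1+\eps)^2\Lambda^*+\mu\sum_{S\in\SS}\ell(S)\chi^*(S)+\lambda(\Phi^*-\Phi_P^*)+4n\zeta.
\end{equation}
\end{lemma}
\begin{proof}
Extend the network of the state by all facilities of $P^*\setminus(P_0\cup P)$ and all pieces $S(a,A)$, ignoring that these new pieces may share material. We construct a cheap fractional flow in this network and compare it with the flow of the state.

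\paragraph{A fractional flow.}
Call $\Gamma$ \emph{small} if it holds less than $1+\eps$ units of marked material of $A$. Discard that material in each small component, and let $z'$ be given by Lemma~\ref{lem:compare}. We must still supply the amounts $M_v$. Marked material in a piece $S\in\SS$ is sent through the node $S$ to its locations, at cost at most $\mu\ell(S)\chi^*(S)$. The remaining marked material at a site $a$ is sent through the node $S(a,A)$ to $\bar a$. This is feasible because a site holds less than one unit.

Consider a component that is not small, and lay out its marked material of $A$ on a circle. For a point at site $a$, Lemma~\ref{lem:oracle} shows that $S(a,A)$ exists and has length at most $1+\eps$ times the travel of the arc of size $1+\eps$ starting at that point. The integral of these travels over all starting points is at most $(1+\eps)\cdot2\ell(\Gamma)$. So the new pieces cost at most $2\mu(1+\eps)^2\ell(\Gamma)$ in this component. In a small component, the term $\omega_\Gamma\ell(\Gamma)$ obeys the same bound. The cost of the fractional flow is thus at most the sum of the first three terms on the right of \eqref{eq:add}.

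\paragraph{Comparison with the state.}
Subtract the flow of the state from the fractional flow, and decompose the difference into simple cycles. A new arc at $\star$ is traversed only away from $\star$, so each cycle uses at most one such arc. Group the cycles by this arc, with one more group for the cycles using none. There are at most $3n+1\le4n$ groups.

Adding one group to the flow of the state gives a feasible fractional flow in the network of a single addition. By integrality and stability, this changes the cost by at least $-\lambda\phi_r-\zeta$ for the group of a facility $r$, and by at least $-\zeta$ for any other group. The cycles agree in direction on every edge and the costs are convex. Hence the change caused by all groups together is at least the sum of their separate changes. Since $\phi(P^*\setminus(P_0\cup P))\le\Phi^*-\Phi_P^*$, the lemma follows.
\end{proof}

To bound the opening cost, we truncate the cost of each list at $\lambda\phi_r$. Define $\tilde\kappa_{r,i}\in[0,\kappa_{r,i}]$ by
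\[
\sum_{i\le j}\tilde\kappa_{r,i}=\min\Bigl\{\lambda\phi_r,\ \sum_{i\le j}\kappa_{r,i}\Bigr\}\qquad(j\ge1),
\]
and let
\begin{equation}\label{eq:xi}
\Xi_r^*=\frac7{6-\eps}\sum_{i:\,\tilde\kappa_{r,i}>0}\frac{\tilde\kappa_{r,i}}i\sum_{l<i}\chi^*(S_{r,l}).
\end{equation}
By \eqref{eq:chi}, its value at the candidate satisfies $\Xi_r\le\frac{7\delta}{6-\eps}\lambda\phi_r=(0.35+\O(\eps))\lambda\phi_r$.

\begin{lemma}[Opening cost]\label{lem:exchange}
Every stable state satisfies
\begin{equation}\label{eq:exchange}
\lambda\phi(P)\le\lambda(3\Phi^*+\Phi_P^*)+2R+(58+40\eps)\Lambda^*+\sum_{r\in P}\Xi_r^*+n\zeta.
\end{equation}
\end{lemma}
\begin{proof}
See Section~\ref{app:exchange}.
\end{proof}

\subsection{Cost Analysis and Proof of the Main Theorem}\label{sec:cost}
Let $\lambda_i=5\cdot1.05^{90-i}$ for $i=0,\dots,90$, so that $\lambda_0>400$ and $\lambda_{90}=5$. Starting from $(\emptyset,\emptyset,z^0)$, apply Lemma~\ref{lem:search} for $\lambda_0,\dots,\lambda_{90}$ in turn, each time continuing from the previous state. Test \eqref{eq:add} and \eqref{eq:exchange} at each of the $91$ stable states. If all tests pass, convert the last state into a solution by Lemma~\ref{lem:convert}.

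\begin{lemma}\label{lem:cost}
If all tests pass, the solution costs at most $(25.92+\O(\eps))B$. If all opening costs are zero, it costs at most $(23.83+\O(\eps))B$.
\end{lemma}
\begin{proof}
Recall that $\Lambda=\frac\tau5+C+\Phi$, and let $L=6C+2\mu\Lambda\le9\Lambda$.

\paragraph{Bounds for one weight.}
Consider one of the stable states, with weight $\lambda$. Since $Z-\delta\mu\ell(\SS)=R$, inequality \eqref{eq:chi} and the two tested inequalities give
\begin{align}
R&\le L+\lambda(\Phi-\Phi_P)+\O(\eps)(B+\Psi),\label{eq:R}\\
0.65\lambda\phi(P)&\le\lambda(3\Phi+\Phi_P)+2R+58\Lambda+\O(\eps)(B+\Psi)\notag\\
&\le5\lambda\Phi+76\Lambda+\O(\eps)(B+\Psi).\label{eq:P}
\end{align}
Here $\Lambda=\O(B)$ by Lemma~\ref{lem:forest}(c), and $\lambda=\O(1)$. Hence $\Psi\le\O(B)+\O(\eps)\Psi$, which gives $\Psi=\O(B)$ for small $\eps$. All error terms are therefore $\O(\eps)B$, and we omit them below.

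\paragraph{Lowering the weight.}
Let $P^{(i)}$, $R_i$, and $Z_i$ refer to the stable state for $\lambda_i$. By \eqref{eq:P} and $\lambda_0>400$,
\[
\phi(P^{(0)})\le\frac{100}{13}\Phi+\frac{117}{400}\Lambda.
\]
The search for $\lambda_i$ does not increase its potential, so $\phi(P^{(i)})-\phi(P^{(i-1)})\le(Z_{i-1}-Z_i)/\lambda_i$. By \eqref{eq:R}, $Z_i\le\mu R_i\le\mu(L+\lambda_i\Phi)$. Summation by parts gives
\begin{align*}
\phi(P^{(90)})-\phi(P^{(0)})
&\le\frac{Z_0}{\lambda_1}+\sum_{i=1}^{89}Z_i\Bigl(\frac1{\lambda_{i+1}}-\frac1{\lambda_i}\Bigr)-\frac{Z_{90}}5\\
&\le\frac{\mu L}5+\mu(1.05+89\cdot0.05)\Phi-\frac{R_{90}}5
=\frac27L+\frac{55}7\Phi-\frac{R_{90}}5.
\end{align*}
Using $R_{90}\le L+5\Phi$, we obtain
\[
\phi(P^{(90)})+R_{90}
\le\frac{38}{35}L+\frac{117}{400}\Lambda+\Bigl(\frac{100}{13}+\frac{55}7+4\Bigr)\Phi
\le6.52C+3.4\Lambda+19.55\Phi.
\]

\paragraph{Total cost.}
By Lemma~\ref{lem:convert} and Lemma~\ref{lem:forest}(c), the solution costs at most
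\[
1.68\tau+\phi(P_0)+9.92C+22.95\Phi\le25.92C+25.81\Phi+\phi(\Ph).
\]
By \eqref{eq:high}, this is at most $25.92B$.

If all opening costs are zero, then $\Phi=0$, $C=B$, and $\tau\le\frac{200}{21}B$. By \eqref{eq:R}, the cost is at most $\tau+L=\frac{11}7\tau+\frac{62}7B\le23.83B$.
\end{proof}

\begin{theorem}\label{thm:main}
The H-CCFL, with demands and capacities encoded in binary, admits a polynomial-time $26$-approximation. If all opening costs are zero, it admits a polynomial-time $24$-approximation.
\end{theorem}
\begin{proof}
Our procedure runs in polynomial time. Each inequality it tests has polynomial size and holds for every solution of cost at most $B$, so it is valid for $\mathcal P_B$. By Lemma~\ref{lem:ellipsoid}, for each $B$ we either obtain a solution as in Lemma~\ref{lem:cost} or learn that $B<\OPT$.

Let the first budget be the smallest positive edge or opening cost, and multiply $B$ by $1+\eps$ after each failure. After polynomially many budgets, we succeed with $B\le(1+\eps)\OPT$. The theorem follows by fixing $\eps$ small enough.
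\end{proof}

\section{Applications}\label{sec:applications}
The following three problems are defined on a metric.

In the ARP, each city has an airport opening cost, and all airports have capacity $K$. The cities must be partitioned into trees of at most $K$ cities, with one airport opened in each tree. The cost is the sum of the tree and opening costs.

In the MDSDVRP, each depot has a given number of vehicles of capacity $Q$. A vehicle makes at most one closed tour from its depot, and a client's demand may be divided among tours. The cost is the total tour length.

In the H-CLR, the number of tours is unrestricted, but depot $r$ has an opening cost and may deliver at most $b_r$ units. The cost is the sum of the tour lengths and opening costs. In both routing problems, identical tours are output once, with a multiplicity.

\begin{theorem}\label{thm:app}
There are polynomial-time approximation algorithms with ratio $78$ for the ARP, ratio $144$ for the MDSDVRP, and ratio $520$ for the H-CLR with $b_r\ge Q$ for all depots.
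\end{theorem}
\begin{proof}
The proofs of \citet[Theorems~2--4]{ZXa} each call an algorithm for the H-CCFL once, as a black box. They turn ratio $\alpha$ into ratios $3\alpha$, $6\alpha$, and $20\alpha$, respectively. The instance built for the MDSDVRP has zero opening costs. Theorem~\ref{thm:main} gives $\alpha=24$ for that problem and $\alpha=26$ for the other two.
\end{proof}

\section{Omitted Proofs}
\subsection{Proof of Lemma~\ref{lem:search}}\label{app:search}
\begin{proof}
There are $\O(n)$ additions, and we evaluate each of them exactly. We next show that if some exchange has negative estimate, we can find one whose estimate is within $\zeta/2$ of the minimum. In an exchange with negative estimate, every cost and saving is at most $\lambda\phi(P)\le\Psi$.

Enumerate the special facility $r$, the number $j$ of pieces, and the supplier $t$ of $X$, allowing $r$ or $t$ to be absent. A facility $s\in P\setminus\{r\}$ has weight $q_s$ and profit $\lambda\phi_s-q_s\ell(s,t)$. Ignore negative profits, and round the others down to multiples of $\frac\zeta{8n}$. The knapsack dynamic program gives a set $X$ of least weight for each total rounded profit.

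For each such set that fits into $t$, we know the capacity left at $t$. It remains to send $q_r-j$ units to $r$ from at most $2n$ suppliers, where the opening of $t$ is already paid. For each supplier and each budget that is a multiple of $\frac\zeta{8n}$, compute the largest number of units it can send to $r$ within that budget, including any opening charge. A second dynamic program maximizes the total number of units for each total budget. The tables have polynomial size because $\Psi/\zeta\le n/\eps$. The rounding error is at most $3n\cdot\frac\zeta{8n}<\frac\zeta2$.

If we find a move that lowers $\Psi$ by at least $\zeta/2$, we apply it and repeat. Otherwise, the state is stable. Each move multiplies $B+\Psi$ by at most $1-\frac\eps{2n}$, and $B+\Psi\ge B$. So the number of moves is polynomial.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exchange}}\label{app:exchange}
\begin{proof}
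We first construct a transportation plan that replaces all facilities in $P\setminus P^*$. The plan uses auxiliary unit suppliers called slots. We then divide it into exchanges, and finally replace the slots by pieces from the lists.

\paragraph{Slots and windows.}
Consider the marked material of $A$ in a component $\Gamma$. If it has less than $7$ units, discard all of it. Otherwise, discard less than one unit so that an integer amount remains, lay this amount out on a circle, and cut the circle into unit arcs. These arcs are the \emph{slots}. The site and location of a slot are those of its first point. Its \emph{window} is the arc formed by it and the next six slots.

In such a component, each point lies in exactly seven windows. The slots have total travel at most $2\ell(\Gamma)$, and the windows have total travel at most $14\ell(\Gamma)$. Define the \emph{price} of a slot as $(1+\eps)\mu$ times the travel of its window. The prices in $\Gamma$ sum to at most $20(1+\eps)\ell(\Gamma)$.

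\paragraph{The transportation plan.}
Let $z'$ be given by Lemma~\ref{lem:compare}. Add flow along shortest paths so that the material of each slot is supplied from the location of the slot, and the marked material of each $S\in\SS$ from the outlet of $S$. The $\ell$-cost of this flow is at most the total travel of the slots plus $\ell(\SS)$. Call the sum $z''$, and let $\nu_v$ be the number of slots located at $v$. Since $\divg z(v)=m_v+o_v+q_v-\eta_v$,
\[
\divg(z''-z)(v)\le\eta_v+\nu_v+(u_v-q_v)[v\in P^*\setminus P_0]-q_v[v\in P\setminus P^*].
\]
A path decomposition of $z''-z$ therefore gives a fractional plan that sends $q_s$ units to each $s\in P\setminus P^*$. Its suppliers are the free suppliers, the paid suppliers in $P^*\setminus P_0$, and the slots, each slot having capacity one. Its $\ell$-cost is at most $\sum_e\ell_e|z''_e-z_e|$.

We have $\sum_e\ell_e|z_e+h_e|\le T(z)+\frac{2\tau}5$. Also, $\omega_\Gamma<1$ in a component with slots, and $\omega_\Gamma<7$ in any other component. By Lemma~\ref{lem:compare} and the triangle inequality,
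\begin{equation}\label{eq:plan}
\begin{aligned}
(\text{cost of the plan})+(\text{price of all slots})
&\le R+6C^*+\frac{3\tau}5+\bigl(1+2+20(1+\eps)\bigr)\Lambda^*\\
&\le R+(29+20\eps)\Lambda^*.
\end{aligned}
\end{equation}

Replace the plan by an optimal basic solution of the same transportation problem. It is integral, and its support is a forest on the suppliers and the facilities of $P\setminus P^*$. Each used slot is a leaf. Split each free supplier into one leaf per incident edge.

\paragraph{The test exchanges.}
We follow the scheme of \citet{ZCY05}, and for now allow a special facility to receive from slots. A tree of the forest without paid suppliers contains at most one facility of $P\setminus P^*$. We close that facility as the special one and supply it as in the plan. Root every other tree at a paid supplier.

A paid supplier is \emph{weak} if it is a root or sends at most half of its capacity to its parent. All other suppliers, including slots and free suppliers, are \emph{strong}. For a facility $s\in P\setminus P^*$ in a rooted tree, let $g_s$ be the amount it receives from its parent, and $w_s$ the amount it receives from weak children. Call $s$ \emph{dominant} if $q_s\le2g_s$. If $s$ is not dominant, it receives more than $g_s$ from its children. Hence $\Delta_s=(g_s-w_s)_+$ is at most the amount it receives from strong children.

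Fix a paid supplier $t$. Let $s_1,\dots,s_k$ be its nondominant children in nondecreasing order of $\Delta_s$. Let $r_1,r_2,\dots$ be its dominant children in nonincreasing order of $g_s$. We use the following exchanges, leaving out facilities that do not exist and exchanges that close nothing.
\begin{enumerate}
\item For each $i<k$, close $s_i$ as the special facility. Its children send their planned amounts. Its weak children send $\min\{g_{s_i},w_{s_i}\}$ further units, each at most doubling its amount. The last $\Delta_{s_i}\le\Delta_{s_{i+1}}$ units come from the strong children of $s_{i+1}$, each sending at most its planned amount.
\item If $t$ is strong, close $s_k$ as the special facility, supplied as in the plan, and let $t$ supply $X=\{r_1,r_2,\dots\}$. The plan sends less than half of the capacity of $t$ to its children, so this is feasible.
\item If $t$ is weak, use two exchanges. The first has special facility $r_1$ and $X=\{r_3,r_5,\dots\}$. The second has special facility $s_k$ and $X=\{r_2,r_4,\dots\}$. In both, the special facility is supplied as in the plan and $t$ supplies $X$. They are feasible because $g_{r_1}+2(g_{r_3}+g_{r_5}+\cdots)$ and $2(g_{r_2}+g_{r_4}+\cdots)$ are both at most $\sum_ig_{r_i}$.
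\end{enumerate}

Every facility of $P\setminus P^*$ is closed exactly once, so there are at most $n$ exchanges. A weak supplier is used at most twice as a parent and once as a child. A strong supplier is used at most once as a parent and twice as a child. Thus each paid supplier is used at most three times, and each slot at most twice.

To bound the shipping cost, route all shipments along the forest. The edge from a facility to a weak child is used in at most one exchange, with at most twice its planned amount. The edge to a strong child is used in at most two exchanges, each time with at most its planned amount. The edge $tr_i$ carries at most $q_{r_i}\le2g_{r_i}$. The edge $ts_i$ carries at most $g_{s_i}$ for $s_i$ itself, and at most $\Delta_{s_{i-1}}\le\Delta_{s_i}\le g_{s_i}$ for $s_{i-1}$. By the triangle inequality, all shipments together cost at most twice as much as the plan.

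\paragraph{Replacing slots by pieces.}
Suppose the special facility $r$ of a test exchange receives from $j$ slots. For each of them, add its price to the distance from $r$ to its location, and let $\alpha_1\le\dots\le\alpha_j$ be the resulting values. We claim that
\begin{equation}\label{eq:greedy}
\sum_{i\le j}\tilde\kappa_{r,i}\le\sum_{i\le j}\alpha_i+\Xi_r^*.
\end{equation}
Consider $i\le j$ with $\tilde\kappa_{r,i}>\alpha_i$. Then the first $i-1$ pieces of the list exist, and $\kappa_{r,i}>\alpha_l$ for every $l\le i$. By Lemma~\ref{lem:oracle}, the window of each of these $i$ slots holds less than $1+\eps$ units of $A_i$. Each of these windows has therefore lost more than $6-\eps$ units to the first $i-1$ pieces. This material is marked, and each point lies in seven windows. Hence
\[
\sum_{l<i}\chi^*(S_{r,l})\ge\frac{(6-\eps)i}7.
\]
So the $i$th term of \eqref{eq:xi} is at least $\tilde\kappa_{r,i}$. All terms of \eqref{eq:xi} are nonnegative, and \eqref{eq:greedy} follows.

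Define the \emph{value} of the test exchange as its estimate with the shipments from slots replaced by the term $\sum_{i\le j}\tilde\kappa_{r,i}$. If $\sum_{i\le j}\kappa_{r,i}\le\lambda\phi_r$, the value is the estimate of the actual exchange that uses the first $j$ pieces instead of the slots. Otherwise, the new term equals $\lambda\phi_r$ and cancels the saving from closing $r$. The value is then at least the estimate of the exchange that closes only $X$, which is zero if $X$ is empty. By stability, the value is at least $-\zeta$ in both cases. The same holds for a test exchange without a special facility, whose value is its estimate.

Each facility is special at most once. Summing the values and applying \eqref{eq:greedy} and \eqref{eq:plan}, we get
\[
-n\zeta\le3\lambda\Phi^*-\lambda\phi(P\setminus P^*)+2\bigl(R+(29+20\eps)\Lambda^*\bigr)+\sum_{r\in P}\Xi_r^*.
\]
Since $\phi(P)=\phi(P\setminus P^*)+\Phi_P^*$, this is \eqref{eq:exchange}.
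\end{proof}

\end{document}
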